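\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Ac}{{\cal A}}
\newcommand{\Bc}{{\cal B}}
\newcommand{\Jc}{{\cal J}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\Uc}{{\cal U}}
\newcommand{\Vc}{{\cal V}}
\newcommand{\fsf}{{\sf f}}
\newcommand{\Jsf}{{\sf J}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy

\title{Spatial Reuse and Coded Multicasting Gains Can Cumulate in One-Hop D2D Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-hop Device-to-Device (D2D) network whose nodes cache $M$ out of $m$ files. Under the static isotropic protocol model, spatial reuse, coded multicasting and any combination of the two are known to be limited to a per-user throughput of order $M/m$. We show that this limit comes from the shape of the transmission footprints, and is not inherent to one-hop delivery. On a planar grid where signals travel along rows and columns, each gain alone is still limited to order $M/m$, but together they achieve order $\sqrt{M/m}$. No scheme does better, even with relaying. More generally, we determine the optimal scaling law in every dimension and for every beam width. The scheme uses uncoded placement and XORs. Each user adds packets received from different directions, so that the interference it has not cached cancels, and we prove that such combining is necessary. The square-root law is also achievable on any topology in which each user belongs to two large multicast groups with bounded overlap. This includes the isotropic protocol model when users are served at two different locations.
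\end{abstract}

\section{Introduction}
\label{sec: intro}

Caching at the user devices turns the redundancy of on-demand video traffic into throughput. Consider $n$ users, a library of $m$ files, and caches of $M$ files each. Two mechanisms are known to give a per-user throughput that does not vanish as $n$ grows.

The first is \emph{spatial reuse}. Any $m/M$ neighboring devices can hold the library, so many short Device-to-Device (D2D) links can be active together. Under the protocol model of \cite{gupta}, this gives throughput $\Theta(M/m)$ \cite{jcm-outage}.\footnote{We write $f=O(g)$, or $g=\Omega(f)$, if $f\le cg$ for a constant $c$, and $f=\Theta(g)$ if $f=O(g)$ and $g=O(f)$. Constants may depend on the dimension $d$ and on the guard parameter $\Delta$, and on nothing else.} The second is \emph{coded multicasting}, introduced by Maddah-Ali and Niesen \cite{man}. One XOR serves many users, since each has cached the terms meant for the others. This also gives $\Theta(M/m)$.

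Ji, Caire and Molisch \cite{jcm,jcm-journal} asked whether the two gains cumulate, and proved that in their model they do not. A shorter range allows more concurrent transmissions, but each of them reaches proportionally fewer users. It was suggested in \cite{jcm-outage} that $\Theta(M/m)$ is an inherent limitation of one-hop networks with caches at the users. Subsequent work on this model improved the constants \cite{yapar} and the subpacketization \cite{woolsey}. Better scaling laws have been obtained with relaying, which gives $\Theta(\sqrt{M/m})$ for random demands \cite{gitzenis,jeon}, and with physical-layer cooperation \cite{liu}.

Our construction has several antecedents. In each coordinate it uses the placement of \cite{man}. Cartesian products of placements appear in \cite{wang}, where they reduce the subpacketization of a shared link and each packet is decoded from one transmission. The closest idea is the interference elimination of Wan, Tuninetti, Ji and Piantanida \cite{wan} for combination networks at small cache size, in which a user adds packets from several relays. Cancellation among sums over subcubes is familiar from private information retrieval \cite{cgks} and amortized secret sharing \cite{applebaum}. To our knowledge, these ideas have not been used to change the scaling law of a D2D network.

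\section{Overview of the Main Results}
\label{sec: overview}

We return to the question of \cite{jcm}, and let the footprint of a transmission be longer than it is wide. Nodes lie on a $d$-dimensional grid and transmit along the axes, with adjustable range and a width of order $\kappa$ grid steps. For $d=2$ and $\kappa=O(1)$ this describes street canyons, corridors or fixed narrow beams. When the range equals the width, it is the isotropic protocol model in the maximum norm.

Our contributions are as follows.
\begin{enumerate}
\item The optimal one-hop throughput is
\be
\label{eq: law}
\Theta\left(\max\left\{\frac{M}{m},\ \frac{1}{\kappa^{d-1}}\left(\frac{M}{m}\right)^{1/d}\right\}\right).
\ee
The converse holds for all codes, linear or not, and even if relaying is allowed. Wide beams give the law of \cite{jcm}. Narrow beams in the plane give $\sqrt{M/m}$, the multihop law, in a single hop.
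\item Both gains are needed to exceed order $M/m$. Moreover, the users must combine different directions. Thus the scheme of \cite{jcm} remains at order $M/m$ however it is clustered.
\item The square-root law does not depend on the grid. It is achievable whenever each user belongs to two large multicast groups and groups overlap in a bounded number of users.
\end{enumerate}

Section~\ref{sec: model} defines the problem and Section~\ref{sec: results} states the results. Section~\ref{sec: example} shows the scheme on an example, and Section~\ref{sec: discussions} discusses its meaning and limitations. The proofs are in the appendices.

\section{Network Model and Problem Definition}
\label{sec: model}

Write $[q]=\{0,\ldots,q-1\}$. The $n=Q^d$ nodes occupy the grid $\Uc=[Q]^d$, with $d\ge2$. The library consists of independent files $W_1,\ldots,W_m$, each uniform on $F$ bits. Node $u$ requests file $f_u$, and the demand vector $\fsf=(f_u)_{u\in\Uc}$ is arbitrary and known to all nodes. We set $\gamma=M/m$ and assume throughout that
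\be
\label{eq: assumptions}
1\le M\le m/2,\qquad Q\ge\lceil 2/\gamma\rceil .
\ee

Communication follows a \emph{protocol model with beams}, with parameters $w,\Delta>0$. In each channel use, every transmitting node $v$ selects an axis $i$ and a range $r\ge w$, and sends one bit. Its \emph{beam} is the box
\be
\{x:\ |x_i-v_i|<r,\ \ |x_j-v_j|<w \text{ for all } j\ne i\}.
\ee
Its \emph{guard region} is the same box with $r$ and $w$ multiplied by $1+\Delta$. A node receives the bit if and only if it lies in the beam of $v$ and in the guard region of no other transmitter. We define
\be
\kappa=\lceil(1+\Delta)w\rceil .
\ee
For $w\le1$, a beam reaches only nodes on one line of the grid.

\begin{defn}
{\bf (Caching Phase)} Before the demands are known, node $u$ stores $Z_u$, an arbitrary function of the library of at most $MF$ bits. \hfill$\lozenge$
\end{defn}

\begin{defn}
{\bf (Delivery Phase)} Delivery lasts $t_s$ channel uses. The transmitters, axes and ranges in each channel use are functions of $\fsf$. In a \emph{one-hop} scheme, each bit sent by $v$ is a function of $Z_v$ and $\fsf$. In a \emph{multihop} scheme, it may also depend on what $v$ has received earlier. Node $u$ estimates $W_{f_u}$ from $Z_u$, $\fsf$ and its received bits. \hfill$\lozenge$
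\end{defn}

A throughput $T$ is achievable if there is a sequence of schemes with $F\to\infty$ and $\liminf F/t_s\ge T$ whose error probability, maximized over users and demands, tends to zero. The supremum of the achievable throughputs is $T^*(M)$ for one-hop schemes and $T^*_{\rm mh}(M)$ for multihop schemes. Clearly $T^*(M)\le T^*_{\rm mh}(M)$.

For $w=O(1)$, the condition on $Q$ in (\ref{eq: assumptions}) is necessary for one-hop delivery up to a constant. Indeed, a node can hear only $O(Q)$ other nodes, and these must hold the library together with it. Our results also cover the asynchronous requests of \cite{jcm}: apply the schemes packet by packet, and the converses to disjoint segments regarded as files.

\section{Main Results}
\label{sec: results}

\subsection{Grid networks with beams}

The first theorem gives the throughput of the proposed scheme.

\begin{theorem}
\label{th: ach}
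Let $1\le t\le q$ be integers such that $q$ divides $Q$, $q\ge w$, and
\be
\label{eq: memory}
\left(\frac tq\right)^d+\frac1q\le\gamma .
\ee
A one-hop scheme with uncoded placement, XOR transmissions of range $q$, and no decoding errors achieves
\be
\label{eq: ach}
T(M)=\frac{1}{dK}\cdot\frac{t+1}{q+1},\qquad K=(\lceil\Delta\rceil+2)\,\kappa^{d-1}.
\ee
If $q\le Q$ does not divide $Q$, then $2^{-d}$ times this throughput is achievable. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app: ach}. The memory is about $(t/q)^d$, while the throughput is governed by $t/q$. For any integer $q\ge2/\gamma$, the choice $t=\lfloor q(\gamma/2)^{1/d}\rfloor$ satisfies $t\ge1$ and (\ref{eq: memory}). Since $q\ge4$, it gives
\be
\label{eq: load}
\frac{q+1}{t+1}\le\frac54\left(\frac2\gamma\right)^{1/d}.
\ee

The next theorem is the converse, proved in Appendix~\ref{app: conv}.

\begin{theorem}
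\label{th: conv}
For every $w>0$,
\be
T^*_{\rm mh}(M)=O\left(\max\{\gamma,\ \gamma^{1/d}\kappa^{1-d}\}\right).
\ee
If at most one node transmits in each channel use, the throughput is $O(\gamma)$. \hfill$\square$
\end{theorem}

Together, the two theorems determine the scaling law.

\begin{corollary}
\label{cor: law}
For every $w>0$, both $T^*(M)$ and $T^*_{\rm mh}(M)$ are given by (\ref{eq: law}). In particular, $T^*(M)=\Theta(\sqrt{M/m})$ for $d=2$ and $w=O(1)$. \hfill$\square$
\end{corollary}

\begin{IEEEproof}
The upper bound is Theorem~\ref{th: conv}. If $\kappa\le\gamma^{-1/d}$, the second term of (\ref{eq: law}) is the larger. It is achieved by Theorem~\ref{th: ach} and (\ref{eq: load}) with $q=\lceil2/\gamma\rceil\ge w$. Otherwise the first term is the larger. It is achieved by clustering the scheme of \cite{jcm}, as checked in Appendix~\ref{app: wide}.
\end{IEEEproof}

Theorem~\ref{th: conv} shows that coding without reuse is limited to order $\gamma$. The same is true of reuse without coding, and of a much larger class of schemes. Let $Y_u^{(i)}$ denote the bits that $u$ receives from transmissions along axis $i$.

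\begin{theorem}
\label{th: barrier}
Let $0<\eta\le1$. Consider a sequence of one-hop schemes achieving throughput $T$, with arbitrary caching and delivery functions. If, for every user $u$ and every demand vector,
\be
\label{eq: single axis}
\max_{1\le i\le d} I\big(W_{f_u};Y_u^{(i)},Z_u\big)\ge\eta F,
\ee
then $T=O(\gamma/\eta^2)$. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app: barrier}. Suppose that every requested bit is recovered from the cache and at most one received packet. Then at least $F/d$ bits are recovered from a single axis, so (\ref{eq: single axis}) holds with $\eta=1/d$. Hence uncoded delivery and the coded delivery of \cite{jcm} have throughput $O(\gamma)$ under every choice of clusters, ranges and schedule.

\subsection{Networks with two partitions}

We now drop the grid. Let the users be partitioned into groups in two ways, $\Ac$ and $\Bc$. Any member of a group can multicast to that group. The \emph{load} of a group is the total number of bits multicast in it, divided by $F$.

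\begin{theorem}
\label{th: general}
Suppose that every group has at least $\lceil2/\gamma\rceil$ users, and that $|A\cap B|\le\nu$ for all $A\in\Ac$ and $B\in\Bc$. A one-hop scheme with uncoded placement satisfies every demand with load at most
\be
\label{eq: general}
\frac54\,\lceil\sqrt\nu\,\rceil\sqrt{2/\gamma}
\ee
in each group. Conversely, suppose that $|A\cap B|=\nu\le1/(2\gamma)$ for all $A$ and $B$, and that $|\Ac|,|\Bc|\ge1/\gamma$. Then every scheme, one-hop or not, has maximum load at least $\frac1{16}\sqrt{\nu/(2\gamma)}$. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app: general}. The theorem applies to the isotropic model of \cite{jcm} when delivery spans two epochs, between which the users move (from home to work, say).

\begin{corollary}
\label{cor: mobility}
Consider the planar grid with the isotropic protocol model of \cite{jcm}, tiled by square clusters of $g\ge2/\gamma$ nodes. Suppose that the users are permuted on the grid between two epochs, by a permutation known at placement time. If any two clusters from different epochs share at most $\nu$ users, then throughput $\Omega(\sqrt{\gamma/\nu})$ is achievable without relaying. For a uniformly random permutation, $\nu=2$ suffices with probability $1-O(g^4/n)$. \hfill$\square$
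\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{th: general} to the clusters of the two epochs. In each epoch the clusters are scheduled with the constant reuse factor $(\lceil\sqrt2(1+\Delta)\rceil+1)^2$ of \cite{jcm}. For the last claim, the expected number of triples of users that share a cluster in both epochs is
\[
\frac ng\binom g3\frac{(g-1)(g-2)}{(n-1)(n-2)}=O(g^4/n).
\]
\end{IEEEproof}

\section{An Example}
\label{sec: example}

We show the cancellation for $d=2$, $q=2$ and $t=1$, assuming for now that each line has a transmitter holding the library. Users $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ request files $A,B,C,D$, respectively. Each file is split into four packets, indexed $00,01,10,11$. User $(a,b)$ caches packet $ab$ of every file.

Consider the four wanted packets $A_{11},B_{10},C_{01},D_{00}$. Each is cached only by the diagonally opposite user, which shares no line with the user that wants it. The four lines transmit
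\begin{align*}
u_1=0:&\ \ A_{11}\oplus B_{10}, & u_2=0:&\ \ B_{10}\oplus D_{00},\\
u_1=1:&\ \ C_{01}\oplus D_{00}, & u_2=1:&\ \ A_{11}\oplus C_{01}.
\end{align*}
The two lines on the right carry only packets wanted by users that are \emph{not} on them.

User $(0,0)$ hears $A_{11}\oplus B_{10}$ and $B_{10}\oplus D_{00}$. Neither reveals $A_{11}$. In their sum the uncached packet $B_{10}$ cancels, leaving $A_{11}\oplus D_{00}$, and $D_{00}$ is in the cache. The other three users decode in the same way. Thus side information held off a line is used to multicast on that line.

In the general scheme, such a transmission serves $t+1$ users of the line, although the cancellation needs only a fraction $(t/q)^2$ of the library at each of them. For instance, let $\gamma=1/200$, $q=400$ and $t=20$, which meet (\ref{eq: memory}) with equality. Each row segment and each column segment of $400$ nodes carries $401/21$ files, about $38.2$ for the two directions together. The scheme of \cite{jcm}, run on the row segments with the same reuse factor, needs $199$.

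\section{Discussions}
\label{sec: discussions}

The throughput (\ref{eq: ach}) is a product of two factors. The first, $1/(dK(q+1))$, is the \emph{spatial reuse gain}. With $q=\lceil2/\gamma\rceil$ and narrow beams it is already of order $\gamma$. The second, $t+1$, is the \emph{coded multicasting gain}, of order $\gamma^{-(1-1/d)}$. Conventional coded multicasting on the same segments has gain about $q\gamma$, which is a constant. With $\kappa=1$, $q$ dividing $Q$ and $d=\lceil\ln(2/\gamma)\rceil$ axes, (\ref{eq: ach}) and (\ref{eq: load}) give a throughput of order $1/\ln(1/\gamma)$, with a constant depending only on $\Delta$.

Theorem~\ref{th: general} explains the negative answer of \cite{jcm}. Write the load as $\sqrt{\nu/\gamma}$, where $\nu$ is the overlap of two footprints. Static isotropic footprints that hold the library and typically serve the same user overlap in $\Omega(1/\gamma)$ nodes, and the load is then no better than $1/\gamma$. Crossing beams, or clusters seen at different times, can be just as large while sharing very few users.

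Our results have the following limitations. They do not contradict the converse of \cite{jcm}, which stands for static isotropic networks. They do not settle the exact constant in that model, and the constants in (\ref{eq: law}) are not optimized. The placement must know which groups a user will belong to. We took the link rate to be independent of the range; our range is of order $1/\gamma$, which any one-hop scheme with narrow beams must use, but a multihop scheme could benefit from shorter links. Finally, each file is split into $q\binom qt^d$ packets. For $q=\lceil2/\gamma\rceil$ this does not depend on $n$, but its logarithm is of order $\gamma^{-(1-1/d)}\ln(1/\gamma)$. Whether the planar square-root law can be reached with polynomially many packets remains open.

\appendices

\section{Proof of Theorem \ref{th: ach}}
\label{app: ach}

We first assume that each line has its own transmitter. A \emph{line along axis $i$} is a subset of $[q]^d$ obtained by fixing all coordinates except the $i$-th.

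\begin{lemma}
\label{lem: product}
Let the users be any subset $\Vc\subseteq[q]^d$, and let $1\le t\le q$. Suppose that each line has a transmitter that holds the library and is heard by the users on the line. There is an uncoded placement of a fraction $(t/q)^d$ of each file with which every demand is satisfied by sending $(q+1)/(t+1)$ file lengths on each line.
\end{lemma}

\begin{IEEEproof}
\emph{Placement.} Split each file $f$ into $\binom qt^d$ equal packets $W_f(G_1,\ldots,G_d)$, where each $G_j$ is a $t$-subset of $[q]$. User $u$ stores the packets with $u_j\in G_j$ for all $j$. This is a fraction $(t/q)^d$ of each file.

\emph{Notation.} Let $\Jc$ be the family of subsets of $[q]$ of size $t$ or $t+1$, so that $|\Jc|=\binom{q+1}{t+1}$. For $a\in J\in\Jc$ put
\[
\pi(a,J)=\begin{cases}J\setminus\{a\},&|J|=t+1,\\ J,&|J|=t.\end{cases}
\]
This map has two properties.
\begin{itemize}
\item[(P1)] For fixed $a$, the map $J\mapsto\pi(a,J)$ is a bijection from $\{J\in\Jc:a\in J\}$ onto the $t$-subsets of $[q]$.
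\item[(P2)] If $a,b\in J$ and $a\ne b$, then $a\in\pi(b,J)$.
\end{itemize}
For $\Jsf=(J_1,\ldots,J_d)\in\Jc^d$, let $\Vc_\Jsf=\Vc\cap(J_1\times\cdots\times J_d)$. For $v\in\Vc_\Jsf$, define the packet
\[
P(v,\Jsf)=W_{f_v}\big(\pi(v_1,J_1),\ldots,\pi(v_d,J_d)\big).
\]

\emph{Delivery.} Consider the line along axis $i$ whose fixed coordinates are $(u_j)_{j\ne i}$. For every $\Jsf$ with $u_j\in J_j$ for all $j\ne i$, it transmits
\be
\label{eq: X}
X_i(u,\Jsf)=\bigoplus_{\substack{v\in\Vc_\Jsf:\ v_j=u_j\ (j<i),\\ v_j\ne u_j\ (j>i)}}P(v,\Jsf).
\ee
An empty sum is zero. The right side does not involve $u_i$, so it is determined by the line and $\Jsf$. By (P1), the number of transmitted packets is $\binom qt^{d-1}\binom{q+1}{t+1}$. This amounts to $\binom{q+1}{t+1}/\binom qt=(q+1)/(t+1)$ file lengths.

\emph{Decoding.} Fix a user $u$ and a tuple $\Jsf$ with $u\in\Vc_\Jsf$. The user receives $X_i(u,\Jsf)$ for every $i$. For $0\le i\le d$ let
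\[
E_i=\bigoplus_{\substack{v\in\Vc_\Jsf:\ v_j=u_j\ (j\le i),\\ v_j\ne u_j\ (j>i)}}P(v,\Jsf).
\]
Splitting (\ref{eq: X}) according to whether $v_i=u_i$ gives $X_i(u,\Jsf)=E_{i-1}\oplus E_i$. Therefore
\be
\bigoplus_{i=1}^d X_i(u,\Jsf)=E_0\oplus E_d=E_0\oplus P(u,\Jsf).
\ee
Every $v$ in $E_0$ has $v_j\ne u_j$ for all $j$. By (P2), $u_j\in\pi(v_j,J_j)$ for all $j$, so $u$ has cached $P(v,\Jsf)$. Hence $u$ computes $E_0$ and obtains $P(u,\Jsf)$. By (P1), these packets make up the whole of $W_{f_u}$ as $\Jsf$ varies.
\end{IEEEproof}

\emph{Removing the line transmitters.} Tile the grid by cubes of side $q$, called clusters. Identify the nodes of a cluster with $[q]^d$ by reducing their coordinates modulo $q$. We call the lines of a cluster \emph{segments}.

Split every file into $q$ equal parts, indexed by $[q]$. Node $u$ stores in full part $u_1+\cdots+u_d \bmod q$ of every file. In each of the other parts it uses the placement of Lemma~\ref{lem: product}. By (\ref{eq: memory}) this fits in the cache.

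Each segment contains exactly one node that stores a given part in full. For that part, this node acts as the transmitter of Lemma~\ref{lem: product}, using only its own cache. It needs to receive nothing for that part. Summing over the $q$ parts, each segment carries $F(q+1)/(t+1)$ bits.

\emph{Scheduling.} Serve the $d$ axes in turn, with range $r=q\ge w$. The beam of each node then contains its segment. Give each segment along axis $i$ a color consisting of its $d-1$ fixed grid coordinates modulo $\kappa$ and its position along the axis, counted in clusters, modulo $\lceil\Delta\rceil+2$. There are $K$ colors.

Take two segments of the same color. If they lie on different grid lines, they differ by at least $\kappa\ge(1+\Delta)w$ in a coordinate other than $i$. If they lie on the same grid line, their distance exceeds $(\lceil\Delta\rceil+1)q\ge(1+\Delta)r$. So all segments of one color can be active together, with one transmitter each. Thus $t_s=dKF(q+1)/(t+1)$, which is (\ref{eq: ach}).

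If $q$ does not divide $Q$, cover the grid by the $2^d$ subgrids of side $q\lfloor Q/q\rfloor$ placed at its corners, and serve them in turn. The placement depends only on the coordinates modulo $q$, so it is valid for all of them. \hfill$\blacksquare$

\section{Throughput of Order $\gamma$ for Every Width}
\label{app: wide}

We use the following result of \cite[Theorem 1]{jcm}, proved in \cite{jcm-journal}. Let $g$ nodes all hear one another, and let each store a fraction $t'/g$ of the library, for an integer $1\le t'\le g$. Then there is a placement with which any demand is satisfied by sending $g/t'-1$ file lengths in total.

Put $a=\min\{\lceil w\rceil,Q\}$ and $\ell=\max\{a,\lceil\gamma^{-1}a^{1-d}\rceil\}$. By (\ref{eq: assumptions}), $\ell\le Q$. Use clusters of size $\ell\times a\times\cdots\times a$, and transmit along the first axis with range $\max\{\ell,w\}$. All nodes of a cluster then lie in one another's beams.

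A cluster has $g=\ell a^{d-1}\ge1/\gamma$ nodes. With $t'=\lfloor g\gamma\rfloor\ge g\gamma/2$, it needs at most $2/\gamma$ file lengths. If $\lceil w\rceil\ge Q$ there is only one cluster. Otherwise, clusters whose positions agree modulo $\lceil\Delta\rceil+2$ in every coordinate do not interfere. Divisibility is handled as in Appendix~\ref{app: ach}, with a periodic placement and $2^d$ subgrids. The throughput is $\Omega(\gamma)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th: conv}}
\label{app: conv}

The first lemma is the cut-set argument of \cite{man}, in a form that allows relaying.

\begin{lemma}
\label{lem: cut}
Let $\Sc$ be a nonempty set of at most $1/(2\gamma)$ users. Suppose that, for every demand, at most $\rho F$ of the bits sent by nodes outside $\Sc$ are received in $\Sc$. If the error probability vanishes as $F\to\infty$, then $\rho\ge|\Sc|/4-o(1)$.
\end{lemma}

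\begin{IEEEproof}
Let $L=\lfloor m/|\Sc|\rfloor$. Choose $L$ demand vectors in which the users of $\Sc$ request $L|\Sc|$ distinct files altogether. By induction on time, the caches of $\Sc$ and the bits entering $\Sc$ determine everything that the nodes of $\Sc$ send and receive. Fano's inequality gives
\[
L|\Sc|F\le|\Sc|MF+L\rho F+o(F).
\]
Since $m/|\Sc|\ge2M\ge2$, we have $L\ge2m/(3|\Sc|)$. Hence $|\Sc|M/L\le\frac32|\Sc|^2\gamma\le\frac34|\Sc|$, and the claim follows.
\end{IEEEproof}

Next we count the transmissions that can enter a box. Put
\[
\delta=\min\{\Delta,1\},\qquad\beta=\lfloor\delta w\rfloor+1,\qquad c_0=2+2/\delta .
\]
Then $\beta>\delta w$ and $\beta\ge1$, so $\kappa=O(\beta)$.

\begin{lemma}
\label{lem: streams}
Let $\Sc$ be a box of nodes whose $i$-th side is an interval $I$ and whose other sides have $p$ nodes. In one channel use, consider the transmitters outside $\Sc$ that use axis $i$ and are received by some node of $\Sc$.
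\begin{itemize}
\item[(a)] At most $2(p/\beta+c_0)^{d-1}$ of them have $v_i\notin I$.
\item[(b)] If $|I|=p$, at most $2(d-1)c_0(p/\beta+c_0)^{d-1}$ of them have $v_i\in I$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Partition the integers into blocks of $\beta$ consecutive values. Two integers in one block differ by at most $\delta w$. For $j\ne i$, the coordinate $v_j$ of a transmitter under consideration is at distance less than $w$ from the $j$-th side of $\Sc$. It therefore lies in one of at most $(p+2w)/\beta+2\le p/\beta+c_0$ blocks.

Let $v\ne v'$ be two such transmitters, with ranges $r,r'$ and receivers $u,u'\in\Sc$. Suppose that $v_j$ and $v'_j$ are in the same block for all $j\ne i$. Then
\be
\label{eq: lateral}
|u_j-v'_j|<w+\delta w\le(1+\Delta)w\quad\text{for all }j\ne i .
\ee

(a) Suppose also that $v_i$ and $v'_i$ are on the same side of $I$, say below it. Name the two transmitters so that $u_i\le u'_i$. Then $0<u_i-v'_i\le u'_i-v'_i<r'$. Together with (\ref{eq: lateral}), this puts $u$ in the guard region of $v'$, a contradiction. So each choice of $d-1$ blocks has at most one transmitter on each side of $I$.

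(b) Suppose instead that $v_i$ and $v'_i$ are in the same block. Name the two transmitters so that $r\le r'$. Then $|u_i-v'_i|<r+\delta w\le(1+\Delta)r'$, because $w\le r'$. This is again a contradiction, so each choice of $d$ blocks has at most one transmitter.

If $v_i\in I$ and $v\notin\Sc$, then some $v_j$ with $j\ne i$ lies outside the $j$-th side of $\Sc$, at distance less than $w$. There are $2(d-1)$ choices of $j$ and of the end of that side, and then at most $c_0$ blocks for $v_j$. Each of the other $d-1$ coordinates has at most $p/\beta+c_0$ blocks.
\end{IEEEproof}

To prove the theorem, let $\Sc$ be a cube of side $s=\lfloor(2\gamma)^{-1/d}\rfloor$. By (\ref{eq: assumptions}), $1\le s\le Q$, and $s=\Theta(\gamma^{-1/d})$. Summing Lemma~\ref{lem: streams} over the axes, at most $b=O((1+s/\kappa)^{d-1})$ bits enter $\Sc$ in each channel use. Lemma~\ref{lem: cut} with $\rho=bt_s/F$ gives
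\begin{align*}
T\le\frac{4b}{s^d}&=O\left(\max\left\{\frac1{s^d},\frac1{s\kappa^{d-1}}\right\}\right)\\
&=O\left(\max\{\gamma,\gamma^{1/d}\kappa^{1-d}\}\right).
\end{align*}
With one transmitter at a time we may take $b=1$, which gives $T=O(\gamma)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th: barrier}}
\label{app: barrier}

Put $a=\lceil w\rceil\le\kappa$ and $g_0=\eta/(4d\,3^{d-1}\gamma)$. If $a^d>g_0$, then
\[
\gamma^{1/d}\kappa^{1-d}\le\gamma^{1/d}g_0^{-(d-1)/d}=O(\gamma/\eta),
\]
and the claim follows from Theorem~\ref{th: conv}.

Otherwise let $k=\lfloor g_0/a^d\rfloor\ge1$ and $g=ka^d$. Then $g_0/2\le g\le g_0\le1/\gamma$, so $g\le m$ and $ka\le Q$. Let $\Omega=[ka]^d\subseteq\Uc$. For each axis $i$, partition $\Omega$ into \emph{tubes}, that is, boxes of length $ka$ along axis $i$ and of side $a$ along the other axes. Each tube has $g$ nodes. Color $u\in\Omega$ by
\[
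\Big(u_1\bmod a,\ \ldots,\ u_d\bmod a,\ \ \sum_j\lfloor u_j/a\rfloor\bmod k\Big).
\]
There are $g$ colors, and every tube contains each color once.

Let $L=\lfloor m/g\rfloor\ge m/(2g)$, and assign a different file to each pair consisting of a color and an index $l\in[L]$. In the $l$-th demand vector, each user in $\Omega$ requests the file assigned to its color and $l$. Within any one tube, the $Lg$ requests are then all distinct.

By (\ref{eq: single axis}), for each $u\in\Omega$ and each $l$, some axis gives mutual information at least $\eta F$. There are $d|\Omega|/g$ tubes in all. Hence there is an axis $i$ and a tube $\Sc$ along it such that
\be
\label{eq: tube}
\sum_{l\in[L]}\sum_{u\in\Sc}I\big(W_{f_u^l};Y_u^{(i),l},Z_u\big)\ge\frac{\eta FLg}{d},
\ee
where the superscript $l$ refers to the $l$-th demand vector.

Let $I$ be the long side of $\Sc$. Let $\Sc^+$ consist of the nodes $v$ with $v_i\in I$ whose other coordinates are each at distance less than $w$ from the corresponding side of $\Sc$. Then $\Sc\subseteq\Sc^+$ and $|\Sc^+|\le3^{d-1}g$.

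A transmitter along axis $i$ that is received in $\Sc$ either belongs to $\Sc^+$ or has $v_i\notin I$. In the first case its bit is a function of its cache, because the scheme is one-hop. In the second case, Lemma~\ref{lem: streams}(a) allows at most $b_0=2(a/\beta+c_0)^{d-1}=O(1)$ such transmitters per channel use.

Let $V$ consist of the caches of $\Sc^+$ and the bits of the second kind in all $L$ deliveries. Every pair $(Y_u^{(i),l},Z_u)$ in (\ref{eq: tube}) is a function of $V$. The $Lg$ files in (\ref{eq: tube}) are independent, so its left side is at most
\[
H(V)\le3^{d-1}gMF+Lb_0t_s .
\]
Dividing by $L$, and using $M/L\le2g\gamma$ and $g\le g_0$, we obtain
\[
b_0t_s\ge Fg\left(\frac\eta d-2\cdot3^{d-1}g\gamma\right)\ge\frac{Fg\eta}{2d}.
\]
Therefore $T\le4db_0/(\eta g_0)=O(\gamma/\eta^2)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th: general}}
\label{app: general}

\emph{Achievability.} Let $p=\lceil2/\gamma\rceil$ and $h=\lceil\sqrt\nu\,\rceil$. Give the users of each intersection $A\cap B$ distinct tags $(x,y)\in[h]^2$, and label such a user by $((A,x),(B,y))$. All labels are distinct.

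Choose an integer $q\ge\max\{p,h|\Ac|,h|\Bc|\}$, and embed $\Ac\times[h]$ and $\Bc\times[h]$ in $[q]$. The users now form a subset of $[q]^2$. The users of any line lie in a single group, and each group is the union of at most $h$ lines of one direction. Apply Lemma~\ref{lem: product} with $t=\lfloor q\sqrt{\gamma/2}\rfloor$. It uses a fraction at most $\gamma/2$ of the library, and by (\ref{eq: load}) the load of each group is at most (\ref{eq: general}).

It remains to provide the transmitters. Form the bipartite multigraph whose vertices are the groups and whose edges are the users. Every degree is at least $p$. Split each vertex into copies of degree at most $p$, one of which has degree exactly $p$. By K\H{o}nig's edge-coloring theorem, a bipartite multigraph of maximum degree $p$ has a proper edge coloring with $p$ colors. In such a coloring of the split graph, every group contains a user of every color.

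Split each file into $p$ equal parts, and apply the scheme above to each part. A user of color $c$ also stores part $c$ of every file in full, which takes a further fraction $1/p\le\gamma/2$. In each group, one user of color $c$ sends the packets of part $c$ for the lines of that group.

\emph{Converse.} Let $R$ be the maximum load and $s=\lfloor(2\gamma\nu)^{-1/2}\rfloor\ge1$. Choose $s$ groups of each partition, and let $\Sc$ be the set of users that belong to a chosen group of both. Then $|\Sc|=\nu s^2\le1/(2\gamma)$, and at most $2sRF$ bits enter $\Sc$. Lemma~\ref{lem: cut} gives
\[
R\ge\frac{\nu s}{8}\ge\frac1{16}\sqrt{\frac{\nu}{2\gamma}}.
\]
\hfill$\blacksquare$

\end{document}
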